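# Bayes optimal *DD*-classification of elliptical processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional data can be classified by mapping them into a location-slope space and then into the two-dimensional *DD*-plot. Bayes optimality with respect to the underlying processes has so far been stated for this approach only with linear and quadratic discriminant analysis, Gaussian processes and equal priors. We prove almost sure Bayes optimality of the *DD*-classifier itself for arbitrary elliptical processes and priors. The paths need only be continuous, and with a robust scatter estimate no moments are required. The dimension of the location-slope space may be cross-validated or may grow at any rate $o(\sqrt n)$, and this rate is sharp. For a large class of infinite-dimensional problems a straight line through the origin is an optimal separator. The fast $DD\alpha$-classifier is Bayes optimal for all Gaussian processes of infinite rank. Without a distributional assumption, every rule on the Mahalanobis *DD*-plot can fail completely.

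## 1 Introduction

Curves have to be classified in many areas, among them growth studies, spectrometry and signal detection. Most methods first replace a curve by finitely many numbers. Biau et al. (2005) show that nothing is lost asymptotically when nearest neighbours are applied to a growing number of Fourier coefficients. For Gaussian processes, Delaigle and Hall (2012) and Berrendero et al. (2018) explain when the error can vanish, and Wang et al. (2021) study rates under common eigenfunctions.

Depth-based methods reduce the data much further. The *DD*-plot of Li et al. (2012) keeps only two numbers, the depths of an object in the two training classes. In a fixed dimension these suffice for elliptical distributions; see Li et al. (2012), Vencálek (2011) and, for related rules based on Mahalanobis distances, Ghosh et al. (2024) and Zabolotnii (2026). The $DD\alpha$-classifier of Lange et al. (2014) separates the plot by a fast greedy search. They establish its optimality for equal priors and mirror symmetric classes.

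Mosler and Mozharovskyi (2017) carry these methods over to curves, which they represent by $L$ integrals of the level and $S$ integrals of the slope. Their results on *DD*-rules concern a fixed discretization. Their main theorem (Theorem 1) concerns the processes. It states that quadratic and linear discriminant analysis (QDA, LDA) with cross-validated $L$ are almost surely Bayes optimal for Gaussian processes, with a common covariance in the case of LDA. It assumes equal priors, piecewise smooth paths and nested grids. Its proof infers convergence of risks from weak convergence of empirical laws and does not control the estimation error as $L$ grows, so we do not use it.

The pair of Mahalanobis distances, divided by a growing dimension, is also studied by Cuesta-Albertos and Dutta (2016). Their limits separate certain singular Gaussian pairs, but coincide for equivalent ones. To reach a positive Bayes risk, the plot has to be resolved on a finer scale.

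### 1.1 Two examples

Let $W$ be a Brownian motion and $R$ an independent positive random variable.

First, consider the classes $W$ and $RW$, where $ER^2=1$ and $P(R=1)=0$. They have the same mean and covariance, so the population QDA rule cannot distinguish them. Yet the quadratic variation separates them without error.

Second, consider $RW$ and $\mu+RU$, where $\mu(t)=t$ and $U$ is an Ornstein–Uhlenbeck process, independent of $R$, started at zero with unit diffusion coefficient. Here the Bayes risk is positive and the scatter operators differ. The curves have no mean if $ER=\infty$.

Our results cover both examples. In the second one a straight line in the *DD*-plot is optimal for any priors.

### 1.2 The new results

Let $n$ be the size of the training sample. We prove the following.

1. The polynomial *DD*-rule with Mahalanobis depth is almost surely Bayes optimal for all elliptical processes, all priors and all grids with vanishing mesh, when $L+S\to\infty$ and $L+S=o(\sqrt n)$. The same holds for QDA and LDA in the Gaussian case (Theorem 1).
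2. The $DD\alpha$-rule is Bayes optimal for all Gaussian processes of infinite rank, and for many other elliptical ones (Theorem 2).
3. The dimensions may be cross-validated (Theorem 3). Nearest neighbours on the *DD*-plot are then optimal too, with Mahalanobis, spatial or projection depth (Theorem 4).
4. At dimensions of order $\sqrt n$ no separator is optimal, and we determine the exact limiting risk (Theorem 5). For arbitrary processes the conclusion of Theorem 1 is false (Theorem 6).

Some of the ideas have precursors. Huang and Cambanis (1979) treat the discrimination of elliptical processes with known laws. El Karoui and Kösters (2011, Section 4.2.3) use the fact that a high-dimensional Mahalanobis distance reveals the radial variable. Houdouin et al. (2022) propose a rule that compares Mahalanobis distances through their ratio.

### 1.3 Overview

Section 2 describes the model and the classifiers. Section 3 contains three lemmas on the location-slope space. Section 4 proves optimality with respect to the processes, and Section 5 treats cross-validation. Section 6 gives the two negative results. Section 7 closes with open questions.

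## 2 The model and the classifiers

### 2.1 Elliptical processes

Class $j\in\{0,1\}$ has prior $\pi_j\in(0,1)$ and is distributed as
$$X_j=\mu_j+R_jG_j .$$
Here $\mu_j\in C[0,T]$, $G_j$ is a nonzero centred Gaussian process with continuous paths, and $R_j>0$ is independent of $G_j$. We call such a process *elliptical*. Its *rank* is the dimension of the span of the variables $G_j(t)$. By Schoenberg's theorem, every process of infinite rank with elliptical marginals and no atom at its centre has this form (see Boente et al., 2014).

We use the Feldman–Hájek theorem (Bogachev, 1998, Sections 2.7 and 6.4). Let $H$ be the Hilbert space generated by the linear combinations $u$ of point evaluations, with $\|u\|^2=E\,u(G_0)^2$. The laws of $\mu_0+G_0$ and $\mu_1+G_1$ are either equivalent or singular. They are equivalent if and only if $u\mapsto u(\mu_1-\mu_0)$ is a bounded functional on $H$ and
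$$E\,u(G_1)^2=\langle (I+K)u,u\rangle, \tag{1}$$
where $K$ is self-adjoint and Hilbert–Schmidt and $I+K$ has a bounded inverse. This criterion does not change when $G_0$ and $G_1$ are multiplied by the same constant.

Call the classes *comparable* if $\mu_0+G_0$ and $\mu_1+\kappa G_1$ have equivalent laws for some $\kappa>0$. Call them *radially matched* if they are not comparable, or if $R_0$ and $R_1/\kappa$ have the same law for such a $\kappa$. The second example above is radially matched.

The training sample consists of the first $n_0$ and $n_1$ terms of two independent i.i.d. sequences, with $n=n_0+n_1$ and $n_j/n\to\pi_j$. All curves, including the one to be classified, are observed on a grid $\mathcal T_n$ that contains $0$ and $T$ and has mesh $h_n\to0$.

### 2.2 The two transforms

Let $L\ge1$ and $S\ge0$. The *LS*-transform $\phi=\phi_{n,L,S}$ interpolates a curve linearly on $\mathcal T_n$. It then integrates the interpolant over $L$ equal subintervals and its derivative over $S$ equal subintervals. Thus $\phi:C[0,T]\to\mathbb R^{L+S}$ is linear.

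We write $\mathcal E(g)$ for the error probability of a rule $g$ given the training sample. The Bayes risk of the processes is $\mathcal E^*$, and that of their transforms is $\mathcal E_n^*=\mathcal E_n^*(L,S)\ge\mathcal E^*$. A sequence of rules is *Bayes optimal* if its risk tends to $\mathcal E^*$.

Given location and scatter estimates $(m_j,V_j)$, the Mahalanobis *DD*-plot of a point $y$ is $(z_0,z_1)$, where
$$z_j=\bigl(1+(y-m_j)'V_j^{+}(y-m_j)\bigr)^{-1}\quad\text{if } y\in m_j+\operatorname{range}V_j,$$
and $z_j=0$ otherwise. Here $V_j^+$ is the pseudo-inverse. We allow two kinds of estimates.

**(M)** The sample mean and sample covariance matrix. In this case we assume $ER_j^4<\infty$.

**(P)** A projection estimate in the spirit of Maronna et al. (1992), with no assumption on $R_j$. Work in the affine hull of the class sample. Let $\operatorname{med}(u)$ and $\operatorname{MAD}(u)$ be the median and median absolute deviation of the values $u'y_i$. Choose $m$ and a positive definite $V$ for which
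$$\sup_{u\ne0}\frac{|u'm-\operatorname{med}(u)|+|\sqrt{u'Vu}-\operatorname{MAD}(u)|}{\operatorname{MAD}(u)}$$
is within $1/n$ of its infimum.

All choices are made measurably. Where an estimate is undefined, an arbitrary rule may be used.

### 2.3 Rules on the *DD*-plot

A *polynomial rule* has the form $I(q(z_0,z_1)>0)$ for a polynomial $q$. The *DD-rule* of degree $p$ (Li et al., 2012) minimizes the training error among the rules
$$I(z_1>a_1z_0+\dots+a_pz_0^p). \tag{2}$$

The $DD\alpha$-rule of degree $p$ starts from the best linear combination of two monomials that together involve both depths. It adds further monomials as long as the training error decreases (Lange et al., 2014, Section 3). We assign points on the separator to class 0. All we use is that the result is a polynomial rule of degree at most $p$ whose training error does not exceed that of any line $I(z_1>az_0)$ nor, if $p\ge2$, that of any rule
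$$I\bigl(\pm z_1(z_0-a)>0\bigr). \tag{3}$$

QDA is the Bayes rule for the laws $N(m_j,V_j)$ with estimates (M) and priors $n_j/n$. LDA uses the pooled covariance matrix instead.

For a deterministic sequence of degrees $p_n$ with $p_n^2\log(p_n+1)=o(n)$, put
$$w_n(L,S)=\sqrt{\frac{\bigl((L+S)^2+p_n^2\bigr)\log(p_n+1)}{n}}.$$
For QDA and LDA we set $p_n=1$. Below, $C$ denotes constants that do not depend on $n$, $L$ or $S$, and $\|\cdot\|_F$ is the Frobenius norm.

## 3 Some properties of the location-slope space

For finite measures put $O(P,Q)=\int\min(dP,dQ)$. The Bayes risk of class laws $P_0,P_1$ is $O(\pi_0P_0,\pi_1P_1)$. Applying a measurable map to both measures cannot decrease $O$. On a metric space, $O(P,Q)$ is the infimum of $\int f\,dP+\int(1-f)\,dQ$ over continuous $f$ with values in $[0,1]$. Hence $O$ is upper semicontinuous under weak convergence.

**Lemma 1 (Asymptotic sufficiency).** *Let $L_n+S_n\to\infty$. There are linear maps $\Psi_n$ into $C[0,T]$ such that $\Psi_n\phi x\to x$ uniformly for every $x\in C[0,T]$. Moreover $\mathcal E_n^*(L_n,S_n)\to\mathcal E^*$. If $G_j$ has infinite rank, the rank of $\phi G_j$ tends to infinity.*

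Proof: If $L\ge S$, interpolate the $L$ cell means linearly at the cell midpoints and extend by constants at both ends. If $S>L$, the slope coordinates determine the interpolant at the points $iT/S$ up to a common constant. Interpolate these values, and fix the constant by matching the total integral, which is known since $L\ge1$. In both cases the error is at most $3\omega(h_n)+2\omega(2T/\max(L,S))$, where $\omega$ is the modulus of continuity of $x$.

The two properties of $O$ now give $\limsup\mathcal E_n^*\le\mathcal E^*$. Finally, the covariance matrix of $\Psi_n\phi G_j$ at finitely many fixed times converges to that of $G_j$, which proves the claim about ranks. □

We need two standard facts.

* For $N$ i.i.d. observations and a class of sets of VC dimension $v$,
$$\sup_A|P_N(A)-P(A)|\le C\sqrt{v/N}+N^{-1/3} \tag{4}$$
with probability at least $1-\exp(-2N^{1/3})$ (Devroye and Lugosi, 2001, Chapters 2–4).
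* A class with $k$ real parameters, defined by a Boolean combination of $s$ polynomial conditions of degree at most $D$, has VC dimension at most $2k\log_2(8eDs)$ (Goldberg and Jerrum, 1995).

Let $A_j$ be the affine support of $\phi X_j$. *Standard coordinates* on $A_j$ are those in which $\phi\mu_j=0$ and $\phi G_j$ is standard normal.

**Lemma 2 (Estimation of location and scatter).** *Almost surely the following holds. There are numbers $s_{j,n}\to s_j\in(0,\infty)$ such that, for all large $n$ and all $L+S\le\sqrt n$, we have $m_j+\operatorname{range}V_j=A_j$ and, in standard coordinates,*
$$|m_j|+\|V_j/s_{j,n}-I\|_F\le C\Bigl(\frac{L+S}{\sqrt n}+n^{-1/12}\Bigr). \tag{5}$$
*For each kind of estimate, $s_j$ depends only on the law of $R_j$.*

Proof: Fix a class, drop its index, and put $N=n_j$ and $d=\dim A\le L+S$. The data are $y_i=R_ig_i$, where the $g_i\sim N(0,I_d)$ are independent of each other and of the radii. Since $N>d$, they affinely span $A$ almost surely. There are at most $n$ pairs $(L,S)$ to consider.

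For (M), condition on the sequence of radii. By the strong law, $s_n=N^{-1}\sum R_i^2\to ER^2$ and $N^{-1}\sum R_i^4$ is bounded. Let
$$F=\Bigl\|N^{-1}\sum R_i^2(g_ig_i'-I)\Bigr\|_F .$$
Then $EF^2=d(d+1)N^{-2}\sum R_i^4\le Cd^2/n$. The gradient of $F$ with respect to the $g_i$ satisfies $|\nabla F|^2\le4N^{-2}\sum R_i^4|g_i|^2$. The Gaussian Poincaré inequality $\|F-EF\|_q\le C_q\||\nabla F|\|_q$ (Pisier, 1986) gives
$$\|F-EF\|_{24}\le C\sqrt{d/n}\le Cn^{-1/4}.$$
The same bound holds for the $L^{24}$-norm of $|m|$, as $m\sim N(0,s_nI/N)$. So both $F-EF$ and $|m|$ are at most $n^{-1/8}$, outside an event of probability $Cn^{-3}$. Since $\|V-s_nI\|_F\le F+|m|^2$, the Borel–Cantelli lemma gives (5).

For (P), apply (4) to halfspaces. Almost surely, for large $n$ and all pairs $(L,S)$, their empirical probabilities have error at most $t=C\sqrt{d/n}+Cn^{-1/3}$. For a unit vector $u$, the law of $u'y_i$ is a fixed normal scale mixture. Its density is bounded away from zero on compact intervals. With $b>0$ the population median of $|u'y_i|$, it follows that
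$$|\operatorname{med}(u)|+|\operatorname{MAD}(u)-b|\le Ct\qquad\text{for all }|u|=1. \tag{6}$$
Thus the criterion in (P) is at most $Ct$ at $(0,b^2I)$, and hence also at $(m,V)$. This yields $|m|+\|V/b^2-I\|_{\rm op}\le Ct$. Multiplying by $\sqrt d$ gives (5) with $s_n=b^2$. □

**Lemma 3 (Training error).** *Almost surely, uniformly over $L+S\le\sqrt n$, all $(m_j,V_j)$ and all polynomial rules of degree at most $p_n$, the training error differs from the risk by at most $Cw_n(L,S)+o(1)$.*

Proof: Each depth has the form $z_j=I(f_j(y)=0)/(1+q_j(y))$ with quadratic polynomials $f_j$ and $q_j\ge0$. Regard their coefficients and those of the separator as free parameters. There are $O((L+S)^2+p_n^2)$ of them. After clearing denominators, the rule is a Boolean combination of six polynomial conditions of degree $O(p_n)$. So the VC dimension is at most $Cnw_n^2$. Now use (4) in each class, the Borel–Cantelli lemma and $n_j/n\to\pi_j$. □

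## 4 Optimality with respect to the processes

### 4.1 Separators of the *DD*-plot

The main step is deterministic. It shows that separators of moderate degree suffice, however large the dimension is.

Recall that if $\eta$ is the posterior probability of class 1 and $g^*$ a Bayes rule, then $g$ has excess risk
$$E\bigl[|2\eta-1|\,I(g\ne g^*)\bigr]. \tag{7}$$
For $g=I(\tilde\eta>1/2)$ this is at most $2E|\tilde\eta-\eta|$ (Devroye et al., 1996, Theorem 2.2). Also, by the theorems of Lusin and Weierstrass, every extended real Borel function on $\mathbb R$ is a limit of polynomials almost everywhere with respect to a given probability measure.

**Proposition 1 (Optimal separators).** *Let $(L_n,S_n)$ be any sequence. Let $(m_j,V_j)$ be nonrandom sequences with $m_j+\operatorname{range}V_j=A_j$ for which the left side of (5) tends to zero. Denote by $\mathcal E_n[p]$ the infimum of the risk over the rules (2).*

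*(i) If $p_n\to\infty$, then $\mathcal E_n[p_n]-\mathcal E_n^*\to0$.*

*Suppose in addition that $G_0$ has infinite rank and $L_n+S_n\to\infty$.*

*(ii) If the classes are radially matched, then $\mathcal E_n[1]-\mathcal E_n^*\to0$.*

*(iii) If both classes are Gaussian, the infimum of the risk over the lines and the rules (3) is $\mathcal E_n^*+o(1)$.*

Proof: Put $\sigma_j=s_{j,n}$, $W_j=V_j/\sigma_j$ and $\Delta_j=(y-m_j)'W_j^+(y-m_j)$. On $A_j$ we then have
$$z_j=\frac{\sigma_j}{\sigma_j+\Delta_j}.$$
Given $R_j=r$, the Kullback–Leibler divergence of $N(m_j,r^2W_j)$ from the law of $\phi X_j$ is, in standard coordinates, at most $C\|W_j-I\|_F^2+|m_j|^2/(2r^2)$. This tends to zero. We may therefore replace the class laws by the laws of $m_j+R_jW_j^{1/2}Z$, with $Z$ standard normal. The change is $o(1)$ in total variation, and so it alters all risks by $o(1)$ uniformly.

Every subsequence has a further subsequence that falls under one of four cases. For (i) it suffices to show that along such a subsequence, refined if necessary, $\limsup_n(\mathcal E_n[p]-\mathcal E_n^*)$ tends to zero as $p\to\infty$.

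*Case 1: $A_0\ne A_1$.* If $A_1\not\subset A_0$, then $z_0=0<z_1$ almost surely in class 1, while $z_0>0$ in class 0. The risk of $I(z_1>az_0)$ tends to zero as $a\to\infty$. If $A_0\not\subset A_1$, take $a=0$. In both situations $\mathcal E_n[1]=0$.

*Case 2: $A_0=A_1$ has constant dimension $d$.* For $d=0$ a constant rule is optimal, and both constant rules are lines. Otherwise choose coordinates with $m_0=0$ and $W_0=I$.

Suppose $|m_1|+\|W_1\|\to\infty$. In class 1, $\Delta_0\to\infty$ in probability and $\Delta_1$ is tight, so $z_1/z_0\to\infty$. In class 0, $z_1/z_0\le1/z_0$ is tight. Hence $\mathcal E_n[1]\to0$. If $\|W_1^{-1}\|\to\infty$, then $\Delta_1\to\infty$ in class 0, and the symmetric argument applies.

Otherwise we may assume that $(m_1,W_1)$ converges to a nonsingular limit. The class laws then converge in total variation, and the depths converge pointwise. In the limit problem the density of class $j$ is proportional to
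$$E\bigl[R_j^{-d}\exp\bigl(-\Delta_j/(2R_j^2)\bigr)\bigr],$$
the expectation being over $R_j$. So $\eta$ is a continuous function of $(z_0,z_1)\in(0,1)^2$, strictly increasing in $z_1$ and decreasing in $z_0$. Consequently there is a monotone function $h$ such that $\eta-1/2$ has the sign of $z_1-h(z_0)$; compare Li et al. (2012).

Choose polynomials $h_i$ with $h_i(0)=0$ and $h_i(z_0)\to h(z_0)$ almost surely. By adding small multiples of $z_0$, arrange that $P(z_1=h_i(z_0))=0$. For fixed $i$, the risk of $I(z_1>h_i(z_0))$ converges to its risk in the limit problem. By (7), the latter tends to the limiting Bayes risk as $i\to\infty$.

In the remaining two cases, $A_0=A_1$ has dimension $d\to\infty$, so Lemma 1 applies. Working in this space, define
$$c=\Bigl(\frac{\det W_1}{\det W_0}\Bigr)^{1/d},\qquad \ell=\tfrac12(\Delta_0-c\Delta_1),\qquad a=\frac{c\sigma_1}{\sigma_0}.$$
The matrices $W_0$ and $W_1/c$ have equal determinants. Hence, *for every $r>0$*, the function $\ell/r^2$ is the log-likelihood ratio of $N(m_1,r^2W_1/c)$ to $N(m_0,r^2W_0)$. Write $O_n(r)$ for the value of $O$ at these two laws. Furthermore,
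$$\frac{z_1}{az_0}-1=\frac{2\ell+\sigma_0-c\sigma_1}{c\sigma_1+c\Delta_1}. \tag{8}$$

*Case 3: $d\to\infty$ and the classes are not comparable.* Use the line $I(z_1>az_0)$. By (8), an error in class 0 implies $\ell>-\sigma_0/2$, and an error in class 1 implies $\ell\le c\sigma_1/2$. Given $R_j=r$, the two error probabilities are therefore at most
$$e^{\sigma_0/(2r^2)}O_n(r)\qquad\text{and}\qquad e^{\sigma_1/(2r^2)}O_n(r\sqrt c),$$
respectively. Pass to a subsequence with $c\to c_\infty\in[0,\infty]$.

Suppose $0<c_\infty<\infty$. Up to $o(1)$ in total variation, the two laws in $O_n(r)$ are those of $\phi(\mu_0+rG_0)$ and $\phi(\mu_1+rc^{-1/2}G_1)$. After applying $\Psi_n$, they converge weakly to the laws of $\mu_0+rG_0$ and $\mu_1+rc_\infty^{-1/2}G_1$. These are singular, since the classes are not comparable. Upper semicontinuity gives $O_n(r)\to0$, and likewise $O_n(r\sqrt c)\to0$.

If $c_\infty=\infty$, choose $t$ with $\operatorname{Var}G_0(t)>0$. If $c_\infty=0$, choose $t$ with $\operatorname{Var}G_1(t)>0$. In each of the two pairs of laws, the ratio of the variances of the linear functional $(\Psi_ny)(t)$ tends to zero or infinity. So again both values of $O_n$ tend to zero.

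Dominated convergence in $r$ now yields $\mathcal E_n[1]\to0$.

*Case 4: $d\to\infty$ and the classes are comparable.* Here we use from the outset the representation $(R_1/\kappa,\kappa G_1)$ of class 1, so that $\kappa=1$ and (1) holds. In standard coordinates for class 0, the covariance matrix of $\phi G_1$ is $I+K_n$, where $K_n$ is the compression of $K$ to a $d$-dimensional subspace of $H$. Its eigenvalues lie in a fixed compact subset of $(0,\infty)$, and $\|K_n\|_F\le\|K\|_{HS}$.

For every self-adjoint operator $K'$ of finite rank,
$$|\operatorname{tr}K_n|\le\|K'\|_{\rm trace}+\sqrt d\,\|K-K'\|_{HS}.$$
Thus $\operatorname{tr}K_n=o(\sqrt d)$, and $\log\det(I+K_n)=\operatorname{tr}K_n+O(1)=o(\sqrt d)$. Replacing the true scatter matrices by $W_j$ changes the log-determinants by $o(\sqrt d)$. Therefore
$$c=1+o(d^{-1/2}). \tag{9}$$

By (9), the divergence $\frac d2(c-1-\log c)$ of $N(m_1,r^2W_1)$ from $N(m_1,r^2W_1/c)$ tends to zero. We may thus let class 1 have scatter $W_1/c$, leaving the depth functions unchanged.

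The quantities $|m_1-m_0|$, $\|W_0-I\|_F$ and $\|W_1/c-I\|_F$ are bounded, and so are the inverses of both matrices in operator norm. This has two consequences, given that the radius $R$ of the new observation equals $r$, in either class.

* $\Delta_0/d\to r^2$ in probability, by Chebyshev's inequality.
* Both divergences between the two normal laws are at most $C(1+r^{-2})$, so that $E|\ell/r^2|\le C(1+r^{-2})$.

Hence $\ell/R^2$ is tight. Using $c\Delta_1=\Delta_0-2\ell$ in (8), we obtain
$$\frac d2\Bigl(\frac{z_1}{az_0}-1\Bigr)=\frac{\ell}{R^2}+\frac{s_0-s_1}{2R^2}+o_P(1),\qquad dz_0=\frac{s_0}{R^2}+o_P(1). \tag{10}$$

Now consider an oracle that observes both $y$ and $R$. Its Bayes risk is at most $\mathcal E_n^*+o(1)$. Let $f_0,f_1$ be the densities of the radial laws with respect to their sum. The oracle's posterior log-odds are
$$\frac{\ell}{R^2}+\lambda(R),\qquad \lambda=\log\frac{\pi_1f_1}{\pi_0f_0}\in[-\infty,\infty].$$
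Choose polynomials $q_i$ such that
$$\lambda_i(R):=q_i(s_0/R^2)+\frac{s_0-s_1}{2R^2}\to\lambda(R)\quad\text{almost surely}.$$
The rule that decides for class 1 when
$$\frac d2\Bigl(\frac{z_1}{az_0}-1\Bigr)+q_i(dz_0)>0$$
has the form (2), with degree $1+\deg q_i$ independent of $n$. Let $\Lambda(t)=1/(1+e^{-t})$. By (10), the excess risk of this rule over the oracle is at most
$$2E\bigl|\Lambda(\ell/R^2+\lambda_i(R))-\Lambda(\ell/R^2+\lambda(R))\bigr|+o(1).$$
For each $M$, the supremum of $|\Lambda(t+\lambda_i(R))-\Lambda(t+\lambda(R))|$ over $|t|\le M$ tends to zero almost surely. By tightness, the bound therefore vanishes when first $n\to\infty$ and then $i\to\infty$. This proves (i).

Under the additional assumptions, Lemma 1 excludes Case 2, and Cases 1 and 3 use only lines. In Case 4 with equal radial laws, $s_0=s_1$ and $\lambda=\log(\pi_1/\pi_0)$. Then $q_i$ can be taken constant and the separator is a line, which proves (ii).

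For Gaussian classes it remains to treat Case 4 with two different constant radii. By (10), $dz_0$ has different constant limits in the two classes. Since $z_1>0$, a rule (3) has vanishing risk. This proves (iii). □

Formula (10) describes the *DD*-plot in high dimensions. The distance of a point from the origin measures its radial variable. Its deviation from the slope $a$, which is of order $1/d$, measures the conditional log-likelihood ratio.

### 4.2 The trained classifiers

**Theorem 1 (Bayes optimality for elliptical processes).** *Consider one of the following rules:*

*(i) the DD-rule of degree $p_n\to\infty$, for arbitrary elliptical processes;*

*(ii) QDA, for Gaussian processes;*

*(iii) LDA, for Gaussian processes with a common covariance function.*

*There is an event of probability one on which every sequence $(L_n,S_n)$ with $w_n(L_n,S_n)\to0$ yields trained rules $\hat g_n$ with*
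$$\mathcal E(\hat g_n)-\mathcal E_n^*(L_n,S_n)\to0 .$$
*If also $L_n+S_n\to\infty$, then $\mathcal E(\hat g_n)\to\mathcal E^*$.*

The event does not depend on the sequence, so $L_n$ and $S_n$ may depend on the data in any way. For every deterministic bound $L_n+S_n\le d_n=o(\sqrt n)$, the condition on $w_n$ holds if $p_n$ grows slowly enough.

Proof: Work on the event of Lemmas 2 and 3. Since $w_n\to0$, the right side of (5) tends to zero. For (i), Lemma 3 gives $\mathcal E(\hat g_n)\le\mathcal E_n[p_n]+o(1)$, and Proposition 1(i) applies.

For (ii) and (iii) take $R_j=1$, so that $s_{j,n}=1$. In case (iii) the pooled matrix satisfies (5) by convexity. As at the start of the preceding proof, the fitted normal laws approach the true laws in total variation. Hence their Bayes rule has risk $\mathcal E_n^*+o(1)$. The last assertion follows from Lemma 1. □

In a fixed dimension, the Bayes separator of two Gaussian classes is a curve $1/z_0-1/z_1=\text{const}$, which in general is not a line. The next result is therefore particular to functional data.

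**Theorem 2 (Optimality of lines and of the $DD\alpha$-rule).** *Let $G_0$ have infinite rank. Almost surely, the following rules are Bayes optimal along every sequence with $L_n+S_n\to\infty$ and $L_n+S_n=o(\sqrt n)$:*

*(i) the DD-rule of degree one and the $DD\alpha$-rule of any fixed degree, if the classes are radially matched;*

*(ii) the $DD\alpha$-rule of any fixed degree $p\ge2$, if both classes are Gaussian.*

Proof: For fixed degree, $w_n\to0$. By Lemma 3, the risk of the trained rule is at most $o(1)$ above that of the best line and, in case (ii), that of the best rule (3). Now apply Lemma 2, Proposition 1(ii) and (iii), and Lemma 1. □

## 5 Cross-validating $L$ and $S$

Let $\mathcal M_n$ be a finite nonrandom set of pairs $(L,S)$ that contains each $(L,0)$ for large $n$. The set used by Mosler and Mozharovskyi (2017), in which $L$ ranges up to $1+T/(\text{smallest grid spacing})$, is an example.

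Fix $B\ge2$ and divide each class into $B$ folds according to the index modulo $B$. The *fold rules* are the $B$ rules trained with one fold left out. Let $CV$ be the average of their validation errors, with class weights $n_j/n$, and let $\bar{\mathcal E}$ be the average of their risks.

**Theorem 3 (Cross-validated dimensions).**

*(a) Take a rule of Theorem 1, and let $(\hat L,\hat S)$ minimize $CV+\gamma w_n$ over $\mathcal M_n$, for a fixed $\gamma>0$. The rule refitted to the whole sample is almost surely Bayes optimal. If $\max_{\mathcal M_n}w_n\to0$, then $\gamma=0$ is allowed.*

*(b) Take a rule of Theorem 1 or 2, under the assumptions on the processes made there. Let $\log|\mathcal M_n|=o(n)$, and let $(\hat L,\hat S)$ minimize $CV$. Then each fold rule, as well as their majority vote, is almost surely Bayes optimal.*

Proof: Condition on the training part of each split. Hoeffding's inequality and the Borel–Cantelli lemma give
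$$\max|CV-\bar{\mathcal E}|\to0\quad\text{almost surely} \tag{11}$$
over any nonrandom set of $e^{o(n)}$ candidates.

The training parts are initial segments of i.i.d. sequences, with sizes of order $n$ and limiting proportions $\pi_j$. So the results of Sections 3 and 4 apply to them. Choose $L_n^\circ\to\infty$ so slowly that $(L_n^\circ,0)\in\mathcal M_n$ and $w_n(L_n^\circ,0)\to0$. Then $\bar{\mathcal E}(L_n^\circ,0)\to\mathcal E^*$ almost surely.

In (a), the selected pair eventually has $w_n\le C$. Only $O(n)$ pairs satisfy this, so (11) applies and gives
$$\mathcal E_n^*(\hat L,\hat S)+\gamma w_n(\hat L,\hat S)\le\bar{\mathcal E}(\hat L,\hat S)+\gamma w_n(\hat L,\hat S)\le\mathcal E^*+o(1).$$
Hence $\mathcal E_n^*(\hat L,\hat S)\to\mathcal E^*$ and $w_n(\hat L,\hat S)\to0$. Apply Theorem 1 to this random sequence.

In (b), (11) gives $\bar{\mathcal E}(\hat L,\hat S)\to\mathcal E^*$. Each of the $B$ risks is at least $\mathcal E^*$, so each converges to it. Wherever the vote differs from the Bayes rule, at least half of the fold rules do. By (7), its excess risk is at most twice their average excess risk, as in Maillard et al. (2021). □

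The $DDk$-rule takes the majority among the $k$ nearest training points of the *DD*-plot, in the $L_\infty$-distance. Besides the Mahalanobis depth, it may use the spatial depth
$$1-\Bigl|\frac1{n_j}\sum_iv\bigl(V_j^{-1/2}(y-y_i)\bigr)\Bigr|,\qquad v(x)=x/|x|,\quad v(0)=0,$$
or the projection depth
$$\Bigl(1+\sup_u\frac{|u'y-\operatorname{med}(u)|}{\operatorname{MAD}(u)}\Bigr)^{-1}.$$
Both are computed within the affine hull of the class sample and are set to zero outside it. The projection depth requires no moment assumption.

**Theorem 4 (Optimality of the $DDk$-rules).** *Let the processes be elliptical and $\log|\mathcal M_n|=o(n)$. Use the $DDk$-rule with any of the three depths, and minimize $CV$ over $\mathcal M_n$ and all $k$. Then each fold rule and their majority vote are almost surely Bayes optimal.*

Proof: Lemma 1 implies $\lim_L\limsup_n\mathcal E_n^*(L,0)=\mathcal E^*$. By the proof of Theorem 3(b), it is therefore enough to show, for each large fixed $L$, that
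$$\min_k\bar{\mathcal E}(L,0,k)-\mathcal E_n^*(L,0)\to0\quad\text{almost surely}. \tag{12}$$
By Lemma 1 we may assume that both $\phi G_j$ are nonzero.

*Step 1: the depths.* In standard coordinates, each population depth has the form $\psi(|y|)$, where $\psi$ is continuous and strictly decreasing from 1 to 0. This is clear for the Mahalanobis and projection depths. For the spatial depth, $1-\psi(t)=E\,e'v(te-Y)$ with $e$ a unit vector. The integrand is nondecreasing in $t$, and between any two values of $t$ it increases with positive probability.

Almost surely, the sample depths approach the population depths uniformly. For the Mahalanobis and projection depths this follows from (5) and (6). For the spatial depth, apply (4) to the superlevel sets of the coordinates of $Y\mapsto v(A(y-Y))$. Indexed by $A$, $y$ and the level, these form a VC class by the Goldberg–Jerrum bound. Then use (5) and the fact that $\sup_x|v(Ax)-v(x)|\to0$ when $A$ tends to a positive multiple of $I$.

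*Step 2: limit plots.* Given a subsequence, refine it so that the ranks are constant and the class laws of the population *DD*-plot converge weakly to $\nu_0,\nu_1$. By Step 1 and (4) for rectangles, the empirical class laws of the training plot converge to the same limits. So do the laws of a newly plotted point. The exceptional null set does not depend on the subsequence.

As in Cases 1 and 2 of Proposition 1, we may assume one of two situations.

* (A) The class laws converge in total variation to nonsingular elliptical laws. Their posterior is a function of the limit plot, and all marginals of $\nu_0,\nu_1$ are atomless.
* (B) After exchanging the classes if necessary, $z_0=0$ holds $\nu_1$-almost surely and $z_0>0$ holds $\nu_0$-almost surely.

In both situations $z_j$ is atomless under $\nu_j$. So $\nu=\pi_0\nu_0+\pi_1\nu_1$ has no atoms.

*Step 3: the vote.* Let $Q_\rho$ be the closed square with centre $z$ and radius $\rho$. By Besicovitch's differentiation theorem, $\pi_1\nu_1(Q_\rho)/\nu(Q_\rho)$ tends to the posterior $\eta(z)$ as $\rho\to0$, for $\nu$-almost all $z$. Fix such a $z$ in the support of $\nu$ with $\eta(z)\ne1/2$, and let $z^{(n)}\to z$.

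Choose $k$ so that the neighbours make up a limiting fraction $\alpha>0$ of the training points. Any limit point $\rho$ of the radii of the neighbourhoods of $z^{(n)}$ satisfies
$$\nu(\operatorname{int}Q_\rho)\le\alpha\le\nu(Q_\rho).$$
So $\rho$ is positive, and it is small when $\alpha$ is small. Along the corresponding subsequence, the neighbours from class $j$, as a fraction of all training points, lie asymptotically between $\pi_j\nu_j(\operatorname{int}Q_\rho)$ and $\pi_j\nu_j(Q_\rho)$.

In (A), the boundary of $Q_\rho$ is $\nu$-null. In (B) with $z_0>0$, a small square has no $\nu_1$-mass. In (B) with $z_0=0$, we have $\eta(z)=1$ and the boundary is $\nu_1$-null. In every case, once $\alpha$ is small enough depending on $z$, the vote at $z^{(n)}$ eventually equals the Bayes decision at $z$.

Now let $n\to\infty$ and then $\alpha\to0$. In (A), convergence in total variation, (7) and Fatou's lemma show that the excess risk vanishes. In (B), Skorokhod's representation and Fatou's lemma show that the risk itself vanishes. The same $k$ serves all folds, which proves (12). □

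## 6 Limits of *DD*-classification

### 6.1 The dimension

It is classical that QDA needs a sample size quadratic in the dimension (Raudys and Jain, 1991). The following theorem shows that no separator can repair this, even one chosen with knowledge of the class laws. Let $\Phi$ be the standard normal distribution function.

**Theorem 5 (Sharpness of the order $\sqrt n$).** *Let the classes be Gaussian with a common covariance function, equal priors and $n_0=n_1=N$. Suppose $\mathcal E^*=\Phi(-\delta/2)$ with $0<\delta<\infty$. Use the estimates (M) and nonrandom $(L_n,S_n)$ such that the rank $d$ of $\phi G_0$ satisfies $d^2/N\to\tau\in(0,\infty)$. Then the infimum of the risk over all Borel rules on the Mahalanobis DD-plot converges in probability to*
$$\Phi\Bigl(-\frac{\delta^2}{2\sqrt{\delta^2+\tau}}\Bigr)>\mathcal E^*.$$

For Brownian motion with $S=0$ and $h_n\le T/(3L)$, each cell supports a hat function of the grid, so $d=L$. Hence $o(\sqrt n)$ cannot be replaced by $\varepsilon\sqrt n$, for any $\varepsilon>0$, in the results on the *DD*-rule, the $DD\alpha$-rule or QDA.

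Proof: The classes are equivalent. In standard coordinates their transforms are $N(jb,I_d)$, $j=0,1$, and $|b|\to\delta$ by Lemma 1. Put $E_j=V_j-I$. The usual Wishart bounds give
$$\|E_j\|_{\rm op}+|m_j-jb|+|\operatorname{tr}E_j|=O_P(\sqrt{d/N}),\qquad\|E_j\|_F=O_P(1).$$
Also $\|E_0-E_1\|_F^2\to2\tau$ in probability, by the second moment calculation and the Poincaré inequality used in Lemma 2.

Let $H_j=V_j^{-1}=I-E_j+E_j^2H_j$ and $M=H_0-H_1$. Then, in probability,
$$\|H_j-I\|_{\rm op}\to0,\qquad\|M\|_F^2\to2\tau,\qquad d^{-1/2}\operatorname{tr}(H_0M)\to0 .$$
By passing to subsequences, we may fix training samples along which these limits and $|m_j-jb|\to0$ hold.

With $\Delta_j=(y-m_j)'H_j(y-m_j)$, the *DD*-plot is a one-to-one function of
$$U_1=\frac{\Delta_0-\operatorname{tr}H_0}{\sqrt{2d}},\qquad U_2=\frac{\Delta_0-\Delta_1-\operatorname{tr}M}{2}.$$
For $y=jb+Z$ we have, up to terms that vanish in $L^2$,
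$$U_1=\frac{Z'H_0Z-\operatorname{tr}H_0}{\sqrt{2d}},\qquad U_2=\frac{Z'MZ-\operatorname{tr}M}{2}+b'Z+\bigl(j-\tfrac12\bigr)\delta^2 .$$
The quadratic part of $t_1U_1+t_2U_2$ has eigenvalues $\lambda_i$ that satisfy, uniformly in $t$,
$$\max|\lambda_i|=o(|t|),\qquad\sum\lambda_i^2=\tfrac12(t_1^2+\tau t_2^2)+o(|t|^2).$$
Diagonalizing and applying the central limit theorem, we find that in class $j$
$$(U_1,U_2)\Rightarrow N(0,1)\otimes N\bigl((j-\tfrac12)\delta^2,\ \delta^2+\tau\bigr). \tag{13}$$

This convergence also holds in total variation. There is $\beta>0$ such that, for any $\varepsilon>0$ and large $n$, $\sum\lambda_i^2\ge\beta|t|^2$ and $\max|\lambda_i|\le\varepsilon|t|$. By concavity of the logarithm, the characteristic function of $(U_1,U_2)$ is bounded in modulus by
$$\prod_i(1+4\lambda_i^2)^{-1/4}\le(1+4\varepsilon^2|t|^2)^{-\beta/(4\varepsilon^2)}.$$
For small $\varepsilon$ this is integrable on $\mathbb R^2$. So the densities converge, and Scheffé's lemma applies. The optimal risk thus converges to the Bayes risk of the two laws in (13), which is the stated value. □

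### 6.2 The distributional assumption

One might hope that Theorem 1 extends to all processes, given a suitable choice of dimensions, estimates and separator. This is false.

**Theorem 6 (No universal optimality).** *For every $\varepsilon>0$ there are two processes whose paths are quadratic polynomials and which have the following property under equal priors. Their Bayes risk is zero, while every Borel rule on a Mahalanobis DD-plot has risk at least $1/2-\varepsilon$, for all grids, all $(L,S)$ and all $(m_j,V_j)$.*

Proof: Let $\xi$ be standard normal in $\mathbb R^3$, and put
$$X(t)=\xi_1+\xi_2t+\xi_3t^2,\qquad g(\xi)=\xi_1^4+\xi_2^4+\xi_3^4,\qquad\chi_N=\operatorname{sign}\sin(Ng).$$
The classes are the laws of $X$ given $\chi_N=-1$ and given $\chi_N=1$. They are singular.

Since $\phi X$ is linear in $\xi$, each depth is almost everywhere a function of one polynomial in $\xi$ of degree at most two. It therefore suffices to show that
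$$\sup\bigl|E[\chi_Nf(q_0,q_1)]\bigr|\to0\qquad(N\to\infty), \tag{14}$$
where the supremum runs over all such polynomials $q_0,q_1$ and all Borel functions with $|f|\le1$. Indeed, (14) with $f=1$ gives $P(\chi_N=1)\to1/2$. It then shows that, uniformly over all rules, the probabilities of deciding for class 1 in the two classes differ by $o(1)$.

For any $q_0,q_1$ there is a nonzero polynomial vector field $v$ of degree at most two with
$$\operatorname{div}v=0,\qquad v\cdot\nabla q_0=v\cdot\nabla q_1=0 .$$
Take $v=\nabla q_0\times\nabla q_1$ if this is not identically zero. Otherwise take $\nabla q_j\times e$ with a nonconstant $q_j$ and a suitable coordinate vector $e$. If both polynomials are constant, take $v=e$. For every compactly supported Lipschitz function $u$,
$$\int f(q_0,q_1)\,v\cdot\nabla u\,d\xi=0. \tag{15}$$
This follows by integration by parts for smooth $f$, and by approximation for bounded Borel $f$.

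Suppose (14) fails along a sequence $N\to\infty$, with corresponding functions and fields $v_N$. Normalize the coefficient vectors of the fields and pass to a subsequence with $v_N\to v\ne0$. The polynomial $v\cdot\nabla g=4\sum_kv_k\xi_k^3$ is nonzero, because no monomial of degree at most five is divisible by two different cubes $\xi_k^3$. So its zero set is null, and the normal density can be approximated in $L^1$ by smooth functions $\psi$ with compact support in $\{v\cdot\nabla g\ne0\}$.

Fix such a $\psi$. For large $N$, the functions $a_N=\psi/(v_N\cdot\nabla g)$ have uniformly bounded gradients. Let $J$ be a bounded primitive of $\operatorname{sign}\sin$. Taking $u=a_NJ(Ng)/N$ in (15) gives
$$\int f(q_0,q_1)\chi_N\psi\,d\xi=-\frac1N\int f(q_0,q_1)J(Ng)\,v_N\cdot\nabla a_N\,d\xi=O(1/N).$$
As $\psi$ may be arbitrarily close to the normal density, this is a contradiction. □

At the population level, ellipticity of the marginals is also necessary in the following sense. Suppose a process with second moments has a non-elliptical marginal $Y$, reduced to full rank and standardized. Then $UY$ and $Y$ have different laws for some orthogonal matrix $U$. The processes $\sum_iY_it^i$ and $\sum_i(UY)_it^i$ are affine images of the given process and have different laws. Yet, whenever $\phi$ is injective on these polynomials, both squared Mahalanobis distances equal $|Y|^2$ in both classes. So the population *DD*-plot carries no information about the class.

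## 7 Conclusions

For elliptical processes, the reduction of a curve to two depth values loses nothing asymptotically. This holds for arbitrary priors, scatter operators and radial laws, and for equivalent as well as singular classes. With the Mahalanobis depth, the dimension may grow at any rate below $\sqrt n$. In infinite dimensions the optimal separator is often a line, which explains why the greedy $DD\alpha$-rule can attain the Bayes risk there.

Some questions remain open. Theorem 3 allows refitting when the dimension is capped or penalized, and it allows plain cross-validation over subexponential ranges when the fold rules are kept. It does not cover refitting after unpenalized selection beyond the order $\sqrt n$, nor leave-one-out selection in general. The admissible growth of the dimension has not been determined for the spatial and projection depths, and we do not claim that $\sqrt n$ is the right order for LDA.
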